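\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\heading}[1]{\begin{center}{\large\bf #1}\end{center}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\begin{document}

\title{Isochronous Centers of Polynomial\\ Abel and Newton Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{14cm}{{\bf Abstract.}
We classify the polynomial Abel systems with an isochronous center, in all
degrees. They form three classes, and only the first commutes with
transversal polynomial fields. We prove that the complex separatrices of
such a center are graphs of rational functions. We construct isochronous
polynomial Newton systems of degree four in velocity. These results settle
two problems of Volokitin and Ivanov.}
\end{center}

\vspace{.5cm}

A center is isochronous when the period does not depend on the cycle
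surrounding it; see \cite{CS} for a survey. The oldest setting for this
property is the Newton system
\begin{equation}\label{newton}
\dot x=-y,\qquad \dot y=q(x,y),
\end{equation}
where for us $q$ is a real polynomial with linear part $x$. Let $n$ be the
degree of $q$ in the velocity $y$.

The Li\'enard case $n=1$ was studied by Sabatini \cite{Sa} and by
Christopher and Devlin \cite{CD}, and its polynomial classification was
given by Amel'kin \cite{Am}. For $n=2$ there is a local criterion for
analytic coefficients \cite{CT}. Christopher, Zhang and Zhang \cite{CZZ}
recently showed that a global center of a nonlinear system (\ref{newton})
is never isochronous.

Much less is known for $n\ge3$. Volokitin and Ivanov \cite{VI} described
the Abel systems, those with $n=3$, that commute with a transversal
polynomial field. These are isochronous, but the same authors exhibited
further isochronous Abel systems and asked for all of them (Problem~7 of
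\cite{VI}). They also asked whether isochronicity is possible for $n\ge4$
(Problem~3). A computer search \cite{Bo} among the forces $q=xP(y)$ with
$4\le n\le9$ found no example. We solve the first problem in Theorem~1 and
answer the second affirmatively in Theorem~6.

\heading{The Three Classes of Isochronous Abel Systems}

We keep the notation of \cite{VI} and write an Abel system as
\begin{equation}\label{abel}
\dot x=-y,\qquad \dot y=q_0(x)+3q_1(x)y+q_2(x)y^2+q_3(x)y^3,
\end{equation}
where the $q_j$ are real polynomials, $q_0=x+O(x^2)$, and $q_1(0)=0$.
We allow $q_3\equiv0$.

\begin{theorem}
The origin is an isochronous center of $(\ref{abel})$ if and only if there
are real polynomials $\alpha(x)$ and $\beta(x)$ such that, with
$e=q_1-\alpha$,
\begin{equation}\label{coef}
\begin{aligned}
q_0\,q_2&=\beta^2+3e^2+6\alpha e-q_0'+q_0\beta'/\beta,\\
q_0^2\,q_3&=(e^2+\beta^2)(e+3\alpha)-q_0\beta\,(e/\beta)',
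\end{aligned}
\end{equation}
and one of the following holds, where $z(x)$, $A$, and $Q$ are real
polynomials.

{\rm I.} $\alpha=0$ and $\beta=1$.

{\rm II.} $\alpha=A(z)$, $\beta=1$, and $q_0z'=Q(z)$, where $z$ has a zero
of odd order at $x=0$, the polynomials $A$ and $Q$ are odd, and $A\ne0$.

{\rm III.} $\alpha=A(z)$, $\beta=(1+z^k)/2$, and $q_0z'=Q(z)$, where $z-1$
has a zero of odd order at $x=0$, $k\ge1$ is an integer, and
$$z^kA(1/z)=-A(z),\qquad z^{2k+2}Q(1/z)=-Q(z).$$
\end{theorem}

The proof will show that $\alpha$ and $\beta$ are determined by the system,
so the classes are disjoint. In class I, relations (\ref{coef}) are
exactly the commutation conditions of \cite[Theorem~7]{VI}. Hence no system
of class II or III with $q_3\not\equiv0$ commutes with a transversal
polynomial field.

To produce systems from Theorem~1 one chooses $z$, $A$, $Q$, $e$ and finds
$q_2$, $q_3$ from (\ref{coef}). The quotients must be polynomials, which
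imposes finitely many algebraic equations at the roots of $q_0$. At a
simple root they read as follows.

\begin{lemma}
Let $x_0\in\C$ be a simple root of $q_0$ with $\beta(x_0)\ne0$. The
functions $q_2$, $q_3$ given by $(\ref{coef})$ are regular at $x_0$ if and
only if, at this point, either
$$e=\pm i\beta,\qquad q_0'=6\alpha e-2\beta^2,$$
or
$$e=-3\alpha,\qquad q_0'=\beta^2+9\alpha^2,\qquad(\alpha/\beta)'=0.$$
\end{lemma}

{\bf Proof.}
Put $r=e/\beta$ and $\kappa=\alpha/\beta$. Regularity of $q_2$ means that
$q_0'=\beta^2(1+3r^2+6\kappa r)$ at $x_0$. Regularity of $q_3$ means that
$\beta^2(1+r^2)(r+3\kappa)-q_0r'$ has at least a double zero there. If this
function vanishes at $x_0$ and the first condition holds, then its
derivative at $x_0$ equals $3\beta^2(1+r^2)\kappa'$. So either $1+r^2=0$,
or $r+3\kappa=\kappa'=0$.

\medskip
For a linear restoring force the list becomes entirely explicit.

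\begin{theorem}
A system $(\ref{abel})$ with $q_0=x$ is isochronous if and only if
$$\dot y=x(1+hy)^3-h'y^3+\ell\,y\bigl(x^2(1+hy)^2+y^2\bigr),$$
where $h(x)$ is any polynomial and $\ell(x)$ is any odd polynomial.
\end{theorem}

{\bf Proof.}
By (\ref{coef}), each root of $\beta$ is a root of $q_0$. Since
$\beta(0)=1$, we get $\beta=1$. In class II, the equation $xz'=Q(z)$ forces
$Q$ to be linear and $z$ to be an odd monomial. Thus classes I and II
together correspond to the odd polynomials $\alpha$. Lemma~1 at $x_0=0$
gives $e=xh$ and $3\alpha=x^2\ell$. It remains to substitute in
(\ref{coef}).

\medskip
The choice $h=0$, $\ell=x^{2m-1}$ gives the noncommuting examples of
\cite{VI}. In class I the restoring force is always $x+c^2x^3$
\cite[Theorem~8]{VI}. Isochronicity alone allows far more.

\begin{theorem}
Let $q_0=x+\dots$ be an odd real polynomial whose roots are simple and,
apart from $0$, nonreal. Then $q_0$ is the restoring force of an
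isochronous system $(\ref{abel})$.
\end{theorem}

{\bf Proof.}
Take $\beta=1$ and $z=x$. Let $e$ and $\alpha$ be the interpolation
polynomials of least degree with $e(0)=\alpha(0)=\alpha'(0)=0$ and
$$e(x_0)=i\,\mathrm{sgn}\,\mathrm{Im}\,x_0,\qquad
\alpha(x_0)=\frac{q_0'(x_0)+2}{6e(x_0)}$$
at the nonzero roots $x_0$. The data are symmetric under conjugation and
change of sign, so $e$ and $\alpha$ are real and odd. Apply Lemma~1 and
Theorem~1.

\medskip
{\bf Example.}
Class III is not empty. Take $z=1+x$, $k=1$, $A=0$, $Q=(z^4-1)/4$, and
$e=x^2(x+2)/4$. Then (\ref{coef}) gives $q_2=3(x^2-2)/4$ and $q_3=(x-2)/4$.
We obtain the isochronous quartic system
$$\dot x=-y,\qquad
\dot y=x+\tfrac32(x^2-y^2)+x^3+\tfrac32x^2y-\tfrac12y^3+\tfrac14x(x+y)^3,$$
which is symmetric about neither coordinate axis.

\heading{Complex Separatrices and the Period of Cycles}

The proof of Theorem~1 occupies this section and the next two. We start
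with a local criterion. Involutions have been the standard tool for such
criteria in the Li\'enard case since Cherkas; see \cite{Ch,CD}. A related
local description appears in the work of LeBrun and Mason \cite{LM} on
axisymmetric Zoll projective structures. We need a form of the criterion
in terms of the separatrices, and we prove it in full.

Along the orbits, $w=1/y$ satisfies
\begin{equation}\label{w}
w'=q_0w^3+3q_1w^2+q_2w+q_3 .
\end{equation}
Put $u=q_0w+q_1$ and $\delta=q_0\,d/dx$. Then
\begin{equation}\label{u}
\delta u=u^3+au+b,
\end{equation}
where
$$a=q_0'+q_0q_2-3q_1^2,\qquad b=q_0^2q_3+q_0q_1'-q_1^3-aq_1.$$
Note that $a(0)=1$ and $b=O(x^2)$. Define real analytic germs at $0$ by
$$\delta g=ag,\quad g=x+\dots,\qquad
V=\int_0^x\frac{g^2}{q_0}\,dx=\frac{\rho^2}2,\quad\rho=x+\dots$$
The function $U=u/g$ satisfies the classical normal form
\begin{equation}\label{U}
\frac{dU}{dV}=U^3+J,\qquad J=\frac b{g^3}.
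\end{equation}
Let $\sigma$ be the involution $\rho\mapsto-\rho$, and write
$\varphi^\sigma=\varphi\circ\sigma$. We call a germ $\sigma$-even or
$\sigma$-odd if $\varphi^\sigma=\varphi$ or $\varphi^\sigma=-\varphi$.
A bar denotes conjugation of the coefficients of a germ. All Puiseux series
are convergent.

\begin{theorem}
The origin is a center if and only if $J$ is $\sigma$-even. In that case
$(\ref{U})$ has exactly two unbounded Puiseux solutions at $0$,
$$U_\pm=M\pm iN,$$
where $M$ is real, analytic and $\sigma$-even, and $N=1/\rho+\dots$ is
real, meromorphic and $\sigma$-odd. All other Puiseux solutions are
analytic and $\sigma$-even. The center is isochronous if and only if
\begin{equation}\label{iso}
\frac1g-\frac1{g^\sigma}=2N.
\end{equation}
\end{theorem}

{\bf Proof.}
The functions $\rho$ and $Y=1/U=gy/(q_0+q_1y)$ are analytic coordinates
near the origin. With a new time $\tau$, the system becomes
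\begin{equation}\label{tau}
\frac{d\rho}{d\tau}=-Y,\qquad\frac{dY}{d\tau}=\rho+\rho JY^3,\qquad
dt=\frac\rho g\,d\tau+\frac{q_1}{q_0}\,dx .
\end{equation}
Here $\rho J$ and $q_1/q_0$ are analytic. Split $J=J_0+J_1$ into its
$\sigma$-even and $\sigma$-odd parts. Then $J_0$ is analytic in $V$, and
the regular equation $dV/dY=-Y/(1+J_0Y^3)$ has a first integral $H(V,Y)$
with $H(V,0)=V$ and $H_Y=Y(1+\dots)$. Along (\ref{tau}),
$$dH/d\tau=\rho J_1Y^4(1+\dots).$$
If $J_1\not\equiv0$, the $\sigma$-even function $\rho J_1$ keeps its sign
near $0$, and there are no small cycles. If $J_1\equiv0$, then
$H=(\rho^2+Y^2)/2+\dots$ is a first integral, and we have a center.

Assume the latter. A bounded Puiseux solution of (\ref{U}) is analytic in
$V$ by the uniqueness theorem. An unbounded one lies on the curve $H=0$.
The two branches $U_\pm=\pm i/\rho+\dots$ of this curve are exchanged both
by $\sigma$ and by the bar. This gives the assertions about $M$ and $N$.

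For any solution $U$ we have
$$\frac d{dV}\log\frac{U-U_+}{U-U_-}=2iN(U+2M).$$
The fraction equals $\bar\zeta/\zeta$, where
$\zeta=\rho-\rho U_-Y=\rho+iY+\dots$ Hence
$$d\arg\zeta=\rho N\,d\tau-2M\rho N\,d\rho$$
along the orbits. The last form is exact, so $\oint\rho N\,d\tau=2\pi$ on
each small cycle. By (\ref{tau}), the period $T$ satisfies
$$T-2\pi=\oint\rho\Bigl(\frac1g-N\Bigr)d\tau .$$
The cycles are symmetric under $\rho\mapsto-\rho$, so only the
$\sigma$-even part of the integrand contributes. This part keeps its sign
near $0$ unless it vanishes identically. Since $T\to2\pi$ at the origin,
the center is isochronous if and only if $1/g-N$ is $\sigma$-even. This is
(\ref{iso}).

\medskip
In the variable $u$ the separatrices are
$$u_\pm=\alpha\pm i\beta,\qquad\alpha=gM,\quad\beta=gN,
\qquad\alpha(0)=0,\quad\beta(0)=1.$$
A pair $\alpha\pm i\beta$ solves (\ref{u}) exactly when
\begin{equation}\label{ab}
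a=\beta^2-3\alpha^2+\delta\beta/\beta,\qquad
b=\delta\alpha-\alpha^3+3\alpha\beta^2-a\alpha .
\end{equation}
Inserting the definitions of $a$ and $b$ turns (\ref{ab}) into
(\ref{coef}).

\begin{lemma}
If the center is isochronous, then
\begin{equation}\label{sym}
\sigma^*\Bigl(\frac{\beta^2dx}{q_0}\Bigr)=\frac{\beta^2dx}{q_0},\qquad
\Bigl(\frac\alpha\beta\Bigr)^\sigma=-\frac\alpha\beta,\qquad
\frac1\beta+\frac1{\beta^\sigma}=2 .
\end{equation}
Conversely, let real analytic germs $\alpha$, $\beta$ with $\beta(0)=1$
satisfy $(\ref{ab})$, and let $(\ref{sym})$ hold for some analytic
involution $\sigma(x)=-x+\dots$ Then the origin is an isochronous center,
and $\alpha\pm i\beta$ are its separatrices.
\end{lemma}

{\bf Proof.}
The form in (\ref{sym}) is $\theta=N^2dV$, and $\alpha/\beta=M/N$. The last
relation is (\ref{iso}) divided by $N$.

For the converse, define $M=\alpha/g$ and $N=\beta/g$. By (\ref{ab}), the
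form $dN/N=(3\alpha^2/\beta^2-1)\theta$ is invariant. As $N$ has a simple
pole, $N^\sigma=-N$. Then $dV=\theta/N^2$ is invariant, so $\sigma$ is the
involution $\rho\mapsto-\rho$. Now $M$ is $\sigma$-even, and so is
$J=dM/dV-M^3+3MN^2$. The solutions $M\pm iN$ are unbounded, and the last
relation in (\ref{sym}) gives (\ref{iso}). Theorem~4 applies.

\heading{The Separatrices Are Polynomial}

So far we have not used that the coefficients are polynomials. This
assumption has the following global consequence, which is the main step of
the classification.

\begin{theorem}
If the origin is an isochronous center of $(\ref{abel})$, then $\alpha$ and
$\beta$ are polynomials.
\end{theorem}

Throughout this section the center is isochronous. Let $x_-<0<x_+$ be the
real roots of $q_0$ nearest to $0$; we put $x_\pm=\pm\infty$ if there is no
root on the corresponding side. The substitution $(x,y)\mapsto(-x,-y)$
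exchanges the two sides. We use L\"uroth's theorem in the following form
\cite[\S1.2]{Sc}: a field between $\Bbbk$ and $\Bbbk(x)$ that contains a
nonconstant polynomial equals $\Bbbk(z)$ for a polynomial $z$. Note also
that a polynomial in $x$ lying in $\Bbbk(z)$ is a polynomial in $z$. The
application of L\"uroth's theorem to center problems goes back to
Christopher \cite{Ch}.

\begin{lemma}
{\rm(a)} A rational solution of $(\ref{u})$ is a polynomial.

{\rm(b)} If $x_+<\infty$, every Puiseux solution of $(\ref{u})$ at $x_+$
has a finite real limit there.

{\rm(c)} An algebraic solution that is analytic and nonreal near $0$
continues analytically along $(0,x_+)$.
\end{lemma}

{\bf Proof.}
If a Puiseux solution has a pole of order $\nu>0$ at $x_0\in\C$, then
(\ref{u}) gives $2\nu=1-\mathrm{ord}_{x_0}q_0$. So $q_0(x_0)\ne0$ and
$\nu=1/2$. This proves (a), and shows that the limit in (b) is finite.
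Since $\delta u\to0$ at $x_+$, the limit is a root of
$$u^3+au+b=(u-q_1)\bigl((u-q_1)^2+3q_1(u-q_1)+q_0'\bigr)\qquad(x=x_+).$$
All three roots are real because $q_0'(x_+)\le0$.

In (c), the first singularity $x_0\in(0,x_+)$ would be a pole. Near it, $x$
is a real analytic function of $1/u$, namely
$x=x_0-q_0(x_0)/(2u^2)+\dots$ As $q_0(x_0)>0$, both branches of $u$ are
real for $x<x_0$. This contradicts the hypothesis.

\begin{lemma}
Theorem~5 holds if $b\equiv0$.
\end{lemma}

{\bf Proof.}
Here $U_\pm=\pm i/\rho$, so $\alpha=0$ and $\beta^2=g^2/(2V)$. The function
$\chi=u^{-2}$ satisfies the linear equation $\delta\chi=-2-2a\chi$, whose
solutions are $(c-2V)/g^2$. Near any $x_0\in\C$, equation (\ref{w}) has
holomorphic solutions with arbitrary initial values. Thus the linear
equation has two distinct meromorphic solutions near $x_0$, and then all
its solutions are meromorphic there. It follows that $g^2$ and $V$ are
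meromorphic on $\C$.

Suppose that $\deg a\ge\deg q_0$. The function $V$ is strictly monotone on
$(0,x_+)$ and on $(x_-,0)$, with limits $h_\pm\le\infty$ at $x_\pm$. We may
assume that $h_+\le h_-$. Then $\sigma$ extends analytically to $(0,x_+)$,
and $1/\beta+1/\beta^\sigma=2$ there with both terms positive. So
$\beta>1/2$ on $(0,x_+)$, and Lemma~3(b) gives $x_+=\infty$. Since
$g'/g=a/q_0$, the function $g$ either decays or grows at least
exponentially. Decay is excluded by $g^2>V/2$. Hence $a\to+\infty$ and
$V\to\infty$, and l'H\^opital's rule gives $\beta^2\to\infty$. Now
$h_-=h_+=\infty$, so the same argument applies at $x_-$. Therefore
$1/\beta+1/\beta^\sigma\to0$, a contradiction.

Thus $\deg a<\deg q_0$. Then $g^2$ has at most power growth at infinity and
is rational. The meromorphic function $V$ has a rational derivative, so it
is rational too. Let $\mathcal R$ be the finite set of conjugates of
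$\mu=1/\beta$ over $\C(V)$. It contains $\mu^\sigma=2-\mu$, so
$\mathcal R=2-\mathcal R$. If $\mu$ were not rational, then $-\mu$ would be
conjugate to $\mu$, since $\mu^2$ is rational. Then also
$\mathcal R=-\mathcal R$, whence $\mathcal R=\mathcal R+2$, which is
impossible. So $\beta$ is rational, and Lemma~3(a) applies.

\medskip
In the next lemma the first case uses a classical invariant of the Abel
equation. The second is an elementary argument in the spirit of
Rosenlicht \cite{Ro}.

\begin{lemma}
If $b\not\equiv0$, then $u_\pm$ are algebraic functions.
\end{lemma}

{\bf Proof.}
It suffices to show that $\sigma(x)$ is algebraic. Indeed, $g/g^\sigma$ is
then algebraic, its cube being $b/b^\sigma$. So is
$\beta=(1-g/g^\sigma)/2$, and so is $\alpha$ by the first relation in
(\ref{ab}).

The function
$$I=\frac{(dJ/dV)^3}{J^5}=\frac{(\delta b-3ab)^3}{b^5}$$
is rational and $\sigma$-even. If it is not constant, $\sigma$ is
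algebraic. Let $I$ be constant. Then $J(0)\ne0$, since otherwise $I$ would
have a pole. Put $j=J^{1/3}$, taking the real root, and $r=gj$, so that
$r^3=b$. The derivation $\partial=r^{-2}\delta=j^{-2}d/dV$ commutes with
$\sigma$. The functions $W_\pm=U_\pm/j$ satisfy
$$\partial W_\pm=C(W_\pm),\qquad C(W)=W^3+cW+1,$$
where $c=-j^{-3}dj/dV$ is constant because $c^3=-I/27$. Condition
(\ref{iso}) becomes
\begin{equation}\label{W}
1/r-1/r^\sigma=-i(W_+-W_-).
\end{equation}

Suppose that $x_1=x$ and $x_2=\sigma(x)$ are algebraically independent. Let
$\mathcal E$ be the field of meromorphic germs algebraic over
$\C(x_1,x_2)$. It contains $r_1=r$ and $r_2=r^\sigma$, and hence
$W_+-W_-$. It contains $W_++W_-$ as well, because
$$\partial\log(W_+-W_-)=\tfrac34(W_++W_-)^2+\tfrac14(W_+-W_-)^2+c.$$
On $\mathcal E$ we have $\partial=\partial_1+\partial_2$, where the
derivations $\partial_l=q_0(x_l)r_l^{-2}\,\partial/\partial x_l$ commute.
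Both $\partial_1W_\pm$ and $C(W_\pm)$ solve the linear equation
$\partial\psi=C'(W_\pm)\psi$. Therefore
$$\partial_1W_\pm=\kappa_\pm C(W_\pm),\qquad
\partial_2W_\pm=(1-\kappa_\pm)C(W_\pm)$$
with constants $\kappa_\pm$. The involution $\sigma$ exchanges $W_+$ with
$W_-$ and $\partial_1$ with $\partial_2$, so $\kappa_-=1-\kappa_+$. The bar
exchanges $W_+$ with $W_-$ and commutes with $\partial_1$, so
$\kappa_-=\bar\kappa_+$. Hence $\kappa_+\kappa_-\ne0$. Applying
$\partial_1\partial_2$ to (\ref{W}), we get
$$C(W_+)C'(W_+)=C(W_-)C'(W_-).$$
But the two sides have poles of order five at $0$ with opposite leading
coefficients. This contradiction proves the lemma.

\begin{lemma}
If $b\not\equiv0$, then $u_\pm$ are rational functions.
\end{lemma}

{\bf Proof.}
The idea is to show that a second branch of $u_+$ would produce too many
real branches of a certain algebraic function.

{\it Step 1: the involution acts as a transposition.}
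Let $\mathcal S$ be the set of conjugates of $u_+$ over $\C(x)$, expanded
at $0$. Then $\bar{\mathcal S}$ is the set of conjugates of $u_-$. All of
them solve (\ref{u}). By Theorem~4, each one other than $u_\pm$ is $g$
times a $\sigma$-even analytic germ, and in particular vanishes at $0$. Put
$$f=\frac1b\sum_{u\in\mathcal S\cup\bar{\mathcal S}}u^2 .$$
The sum equals $-2$ at $0$, and its quotient by $g^2$ is $\sigma$-even. So
$f$ is a nonzero real rational function, and $fg$ is $\sigma$-even. Let
$$\Sigma=f\mathcal S,\qquad\Omega=\Sigma\cup\bar\Sigma,\qquad v_\pm=fu_\pm.$$
Then $\sigma$ acts on $\Omega$ as the transposition $(v_+\,v_-)$, and
(\ref{iso}) reads
\begin{equation}\label{f}
f^\sigma=f+i(v_+-v_-)=f(1-2\beta).
\end{equation}
Let $K\subset\C(x)$ be the field of $\sigma$-even rational functions. It
contains the symmetric functions of $\Omega$. These are not all constant,
since $\sigma$ moves $v_+$. So $\C(x)$ is a finite extension of $K$.

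{\it Step 2: $\Sigma$ and $\bar\Sigma$ are disjoint.}
Consider the complex span of $\Omega$ and of the conjugates of $f$ over
$K$. The Galois group over $K$ acts on this space through a finite group,
so it preserves some Hermitian product. If $v_-\in\Sigma$, an automorphism
over $\C(x)$ fixes $f$ and sends $v_+$ to $v_-$. Then $f$ is orthogonal to
$v_+-v_-$, and (\ref{f}) gives $\|f^\sigma\|>\|f\|$. This is impossible, as
$f^\sigma$ is conjugate to $f$ over $K$.

So the two orbits $\Sigma$ and $\bar\Sigma$ are disjoint. In particular, no
element of $\mathcal S\cup\bar{\mathcal S}$ is real. By (\ref{f}), the
rational function
$$E=f+i\sum_{v\in\Sigma}v$$
is $\sigma$-even, that is, $E\in K$. Hence $f$ belongs to the Galois
extension $L=K(\Omega)$ of $K$. We regard its group $G$ as a group of
permutations of $\Omega$. It contains $\sigma$ and is normalized by the
bar.

{\it Step 3: a third real conjugate of $f$.}
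Suppose that $u_+$ is not rational, and pick $c\in\Sigma$, $c\ne v_+$.
Conjugating $\sigma$ by an automorphism over $\C(x)$ that sends $v_+$ to
$c$, we find a transposition $(c\ d)\in G$ with $d\in\bar\Sigma$. Then also
$(\bar c\ \bar d)\in G$. We may assume that $d\ne v_-$. Otherwise $G$
contains $(c\ v_-)$, $(v_-\,v_+)$ and $(v_+\,\bar c)$, hence $(c\ \bar c)$,
and we replace $d$ by $\bar c$.

Put $\gamma=(c\ d)$ if $d=\bar c$, and $\gamma=(c\ d)(\bar c\ \bar d)$
otherwise. Since $E$ is fixed by $G$,
$$\gamma f=f(1-2\eta),\qquad\mbox{where}\quad
f\eta=\mathrm{Im}\,c\quad\mbox{or}\quad f\eta=\mathrm{Im}\,(c-d),$$
respectively. In both cases $f\eta$ is moved by $(c\ d)$, so
$\eta\not\equiv0$. Also $f\eta$ is $\sigma$-even and $\eta(0)=0$. For
$\gamma_1=\sigma$ and $\gamma_2=\sigma\gamma$ we obtain
$$\gamma_jf=f\phi_j,\qquad\phi_1=1-2\beta,\quad\phi_2=1-2\beta-2\eta,
\qquad\phi_j(0)=-1.$$
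Thus $f$, $f\phi_1$, $f\phi_2$ are three distinct real conjugates over $K$.

{\it Step 4: passage to a polynomial generator.}
We have $bf^3=J(fg)^3\in K$. So the field $F=K(f)$ contains the nonconstant
polynomial $b$, and $F=\C(z)$ for a polynomial $z$. Choose $z$ monic with
$z(0)=0$. Then it is unique, and hence real.

The derivation $D=f^2\delta=(fg)^2d/dV$ commutes with $\sigma$ and
preserves $K$. Therefore it preserves $F$ and $L$ and commutes with $G$.
Moreover,
$$af^2+Df/f=D\log(fg)\in K.$$
It follows that $\delta z$, $a$ and $b$ lie in $F$, so that
$$\delta z=Q(z),\qquad a=a_*(z),\qquad b=b_*(z)$$
with real polynomials $Q$, $a_*$, $b_*$, of which $b_*$ is not constant.

Put $z_j=\gamma_jz$. Since $z$ is a polynomial in $f$ with real
coefficients from $K$, the germs $z_j$ are real. Since $f\in\C(z)$, the
germs $z$, $z_1$, $z_2$ are distinct. Apply $\gamma_j$ to the identity
$Dz=f^2Q(z)$ and to the two elements of $K$ found above. This gives
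\begin{equation}\label{zj}
\delta z_j=\phi_j^2Q(z_j),\qquad
\phi_j^3\,b_*(z_j)=b,\qquad
\phi_j^2\,a_*(z_j)=a-\delta\phi_j/\phi_j .
\end{equation}
By the second relation $z_j(0)$ is finite, and by the first it is a real
root of $Q$. The same is true of $z(0)$. We record one more property.

\smallskip
$(*)$ {\sl As $x$ increases from $0$, no two of $z$, $z_1$, $z_2$ leave the
same point in the same direction.}

\smallskip
Indeed, take a nonconstant real element $P(z)$ of $K$. Then
$P(z_1)=P(z_2)=P(z)$, and the rational function $P$ is injective on a small
one-sided neighborhood of any real point.

{\it Step 5: the contradiction.}
Suppose first that $q_0$ has no real root other than $0$. Comparing orders
of vanishing in $q_0z'=Q(z)$, we see that $z'(x)\ne0$ and $Q(z(x))\ne0$ for
real $x\ne0$. The order of $z$ at $0$ is odd, for otherwise $z$ and
$z_1=z^\sigma$ would violate $(*)$. So $z$ maps $\R$ onto $\R$, and $0$ is
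the only real root of $Q$. Then all three germs start from $0$, contrary to
$(*)$.

In the remaining case we may assume that $x_+<\infty$. By Lemma~3(c), the
$\phi_j$ continue analytically along $(0,x_+)$, and the $z_j\in L$ continue
meromorphically. By Lemma~3(b), $\beta$ and $\eta$ tend to zero at $x_+$,
so $\phi_j\to1$. Hence $\phi_j$ has a first zero $\xi_j\in(0,x_+)$.

On $(0,\xi_j)$ the function $z_j$ is finite by the second relation in
(\ref{zj}). By the first relation and the uniqueness theorem,
$Q(z_j)\ne0$ there, and $z_j'$ has the sign of $Q(z_j)$. By the third
relation, $z_j$ has a pole at $\xi_j$, say of order $\nu$. The form
$$\frac{dz_j}{Q(z_j)}=\frac{\phi_j^2\,dx}{q_0}$$
has even order at $\xi_j$, and this order equals $\nu(\deg Q-1)-1$. So
$\deg Q$ is even, and $Q$ has the same sign at both ends of the real line.
If that sign is positive, both $z_1$ and $z_2$ increase from the largest
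real root of $Q$ to $+\infty$. If it is negative, both decrease from the
smallest real root to $-\infty$. Either way $(*)$ fails. The lemma is
proved.

\medskip
Theorem~5 follows from Lemmas~4, 6, and 3(a).

\heading{Completion of the Classification}

{\bf Proof of Theorem 1.}
Let the center be isochronous. By Theorem~5, $\alpha$ and $\beta$ are
polynomials, and they satisfy (\ref{coef}) and (\ref{sym}). Suppose that
$(\alpha,\beta)\ne(0,1)$, so that one of them is not constant.

Consider the field of all $\varphi\in\R(x)$ for which $\varphi^\sigma$ is
rational. By (\ref{sym}), it contains $\alpha$ and $\beta$, and it is
preserved by $\sigma$ and by the derivation $\beta^{-2}\delta$. Hence it
equals $\R(z)$ for a polynomial $z$, and
$$\alpha=A(z),\qquad\beta=B(z),\qquad q_0z'=Q(z)$$
with real polynomials $A$, $B$, $Q$. The action of $\sigma$ on this field
is nontrivial, since otherwise (\ref{sym}) would give $\alpha=0$ and
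$\beta=1$. So $z^\sigma=\mathcal M(z)$ for a real M\"obius involution
$\mathcal M\ne\mathrm{id}$ fixing $z(0)$. Its derivative at $z(0)$ is $-1$,
and therefore $z-z(0)$ has a zero of odd order. After a real affine change
of $z$ we have either $\mathcal M(z)=-z$ and $z(0)=0$, or
$\mathcal M(z)=1/z$ and $z(0)=1$.

The last relation in (\ref{sym}) can be written as
$$\bigl(2B(z)-1\bigr)\bigl(2B(\mathcal M(z))-1\bigr)=1.$$
If $\mathcal M(z)=-z$, this gives $B=1$. The other two relations then say
that $A$ and $Q$ are odd, which is class II. If $\mathcal M(z)=1/z$, then
$2B-1$ is a unit of $\R[z,1/z]$ with value $1$ at $z=1$. So $2B-1=z^k$ with
$k\ge0$. The other two relations become
$$z^kA(1/z)=-A(z),\qquad z^{2k+2}Q(1/z)=-Q(z).$$
The value $k=0$ would give $A=0$ and $B=1$, which was excluded. This is
class III.

Conversely, by Lemma~2 it suffices to find an involution satisfying
(\ref{sym}). In class I we have $a=1$, so $dx/q_0=dg/g$, and we take
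$g\mapsto-g$. In classes II and III write $z$, respectively $(z-1)/(z+1)$,
as an odd power of a real local coordinate $\xi$, and take
$\xi\mapsto-\xi$. This sends $z$ to $-z$, respectively to $1/z$, and the
computations above give (\ref{sym}).

\heading{Isochronous Systems of Degree Four in Velocity}

For $n\ge4$ a system (\ref{newton}) commutes with no nonproportional
polynomial field \cite[Theorem~5]{VI}. Nevertheless it can be isochronous.
As in \cite[Theorem~3]{VI}, we prove this by writing time as an angle plus
a single-valued function.

\begin{theorem}
Let $m\ge3$ be odd, and put $s=x^m$, $v=x^{m-1}y$, $p=v-1$. Let
$$q=\frac{x^{m-2}y^3}4\bigl(6m-4-(2m-1)v\bigr)
+\frac x4\bigl(2p^2(p^2+1)-2mvp^3+s^2p^4\bigr).$$
Then $q$ has degree four in $y$, and the origin is an isochronous center of
$(\ref{newton})$.
\end{theorem}

{\bf Proof.}
The linear part of $q$ is $x$, and the coefficient of $y^4$ is
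$$\tfrac14\bigl(x^{6m-3}-(2m-2)x^{4m-3}-(2m-1)x^{2m-3}\bigr).$$
Since $q$ is odd in $x$, the origin is a center. Put
$$\Pi=(1+s^2)^2p^4+2(s^2-1)p^2+1.$$
Comparing the coefficients of $1$, $s^2$ and $s^4$, we check that
$$4s^2q/x=\Pi+2mpv\bigl(1-(1+s^2)p^2\bigr)+4(m-1)v^2 .$$
Hence, for $x\ne0$,
$$\dot s=-mv,\qquad
\dot p=\frac{\Pi+2mpv\bigl(1-(1+s^2)p^2\bigr)}{4s}.$$
The function
$$R=\frac{(1+s^2)^2p^2+s^2-1}{2s}$$
satisfies
$$R_p=\frac{(1+s^2)^2p}s,\qquad
R_s=\frac{(1+s^2)\bigl(1+(3s^2-1)p^2\bigr)}{2s^2},\qquad
1+R^2=\frac{(1+s^2)^2\Pi}{4s^2}.$$
Using the identity
$(1+s^2)p^2\bigl(1-(1+s^2)p^2\bigr)-1-(3s^2-1)p^2=-\Pi$, we obtain
$$\dot R=(1+R^2)\Bigl(p-\frac{2mv}{1+s^2}\Bigr).$$

Next,
$$y_1=-xR=y-\tfrac12vy-\tfrac12xs\bigl((2+s^2)p^2+1\bigr)$$
is a polynomial with linear part $y$, so $x$ and $y_1$ are coordinates near
the origin. Their polar angle $\vartheta$ satisfies $\tan\vartheta=-R$.
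Therefore
$$\frac d{dt}\Bigl(\vartheta+2\arctan s-\frac sm\Bigr)
=-p+\frac{2mv}{1+s^2}-\frac{2mv}{1+s^2}+v=1.$$
By continuity this holds at $x=0$ too. On a small cycle $\vartheta$ gains
$2\pi$, while $s$ is periodic. So the period is $2\pi$.

\medskip
To conclude, the isochronous polynomial Newton systems with $n\le3$ are
described by Theorem~1, and Theorem~6 shows that the phenomenon does not
stop at $n=3$. Our classification relies on the normal form (\ref{U}),
which is special to equations cubic in velocity. We do not claim that
Theorem~6 lists all isochronous systems with $n=4$, and we know no example
beyond that degree.

\medskip
{\bf Problem.} {\sl For which $n\ge5$ is there a polynomial Newton system
of degree $n$ in velocity with an isochronous center?}

\end{document}
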